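\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\mathrm{P.V.}\!}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\exc}{exc}

\title[Gradient regularity with measurable coefficients]{Gradient regularity for nonlocal double phase equations with measurable coefficients}
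\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65, 35R09; Secondary 35D40, 35R05, 47G20}
\keywords{Nonlocal double phase equations, fractional $p$-Laplacian, viscosity solutions, measurable coefficients, gradient H\"older continuity}

\begin{document}

\begin{abstract}
We prove interior $C^{1,\alpha}$ estimates for bounded viscosity solutions to nonlocal double phase equations whose model is
\[
(1-s)(-\Delta)^s_p u+(1-t)\,a(x)\,(-\Delta)^t_q u=f .
\]
The coefficient $a\ge0$ is merely measurable, $f$ is bounded, and the exponents $1<p\le q<\infty$ are subject to no gap condition. The orders $s,t$ are assumed to be close to $1$, in terms of $n,p,q$ only. The estimates do not depend on $a$ and are stable as $s,t\to1$. All four exponents may be measurable functions of $x$. Coefficients $a(x,y)$ are allowed when $tq<sp+\beta$, where $\beta$ measures the oscillation of $a$ in the jump variable alone. Two counterexamples show that the restriction on the orders cannot be removed and that the bound $sp+\beta$ cannot be increased.
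\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Nonlocal double phase problems with rough coefficients}

This paper concerns the differentiability of solutions to integro-differential equations in which a \emph{modulating coefficient} $a\ge 0$ mixes two fractional phases. With $J_r(\tau):=|\tau|^{r-2}\tau$, the operator is
\begin{equation}\label{L}
\begin{split}
\cL u(x):={}&(1-s)\,\PV\int_{\R^n}J_p\big(u(x)-u(x+y)\big)K_{sp}(x,y)\dd y\\
&+(1-t)\,\PV\int_{\R^n}a(x,y)\,J_q\big(u(x)-u(x+y)\big)K_{tq}(x,y)\dd y,
\end{split}
\end{equation}
where $1<p\le q$ and $s,t\in(0,1)$. For the model kernels $K_{sp}=|y|^{-n-sp}$, $K_{tq}=|y|^{-n-tq}$ and for $a=a(x)$, the equation $\cL u=f$ reads
\begin{equation}\label{model}
(1-s)(-\Delta)^s_p u+(1-t)\,a(x)\,(-\Delta)^t_q u=f .
\end{equation}

The local ancestor of \eqref{L} is Zhikov's energy $\int(|Du|^p+a(x)|Du|^q)\dd x$, a basic example in the theory of $(p,q)$-growth \cite{Zhi86,Mar89}. Colombo and Mingione \cite{CM15,CM15b} proved that its bounded minimizers have H\"older continuous gradient if $a\in C^{0,\beta}$ and $q\le p+\beta$. Beyond this gap, regularity can fail \cite{ELM04}.

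De Filippis and Palatucci \cite{DP19} introduced the nonlocal operator. They proved that bounded viscosity solutions are H\"older continuous when $a$ is only bounded, under conditions that include $tq\le sp$ and $q>1/(1-t)$, and they asked for higher regularity. Weak solutions were then studied in \cite{FZ23,BOS22}. For a single phase, Lipschitz estimates are due to Biswas and Topp \cite{BT25}, and $C^{1,\alpha}$ estimates to Giovagnoli, Jesus and Silvestre \cite{GJS25} for $2\le p<2/(1-s)$; the remaining ranges are treated in \cite{Zha26,LOS26,BS26}. For two phases, the closest result is that of Fang and Zhang \cite{FZ26}. They prove an a priori $C^{1,\alpha}$ estimate for Lipschitz continuous, symmetric, translation invariant coefficients, under conditions that include $2\le p<q$ and $tq\le sp+\min\{1,q-p\}$.

At the gradient level, then, the known theory gives up the rough coefficients that were the point of \cite{DP19}. We show that they can be kept. In the model case our main result is the following.
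\begin{equation}\label{informal}
\begin{gathered}
\textit{Let $1<p\le q$ be arbitrary and let $s,t\ge s_0(n,p,q)$. For every measurable $a(x)\ge0$}\\
\textit{and bounded $f$, bounded viscosity solutions to \eqref{model} are locally of class $C^{1,\alpha}$.}
\end{gathered}
\end{equation}
The full statement is Theorem~\ref{thm:main} in Section~\ref{sec:setting}. We make three comments on it.

$\bullet$ Measurable coefficients do not normally allow any gradient bound. For linear second order equations in nondivergence form, Safonov \cite{Saf87} showed that the H\"older exponent can be arbitrarily small. In \eqref{model} the coefficient multiplies a term that may be of the highest order and of much larger growth, so this term is not a perturbation of the first. The estimate comes from the isotropy of the two phases.

$\bullet$ The gap condition is tied only to the dependence of $a(x,y)$ on the jump $y$. If $|a(x,y)-a_0(x)|\le M\min\{|y|,1\}^\beta$, we need $tq<sp+\beta$, and nothing is asked of $a_0\ge 0$. For $tq>sp+\beta$, solutions need not be Lipschitz continuous.

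$\bullet$ A restriction on the orders is necessary. One might expect $sp>p-1$ and $tq>q-1$ to suffice, since this is the natural range for each phase on its own. For every $p<q$ we construct a non-Lipschitz solution to \eqref{model} in that range, with $f=0$. The obstruction is nonlocal: the $p$-tail and the $q$-tail of one function can have opposite signs.

\smallskip
The proof is a blow-up argument in which $s,t\to1$. This general scheme comes from Caffarelli and Silvestre \cite{CS11} and Serra \cite{Ser15}; see \cite{dPT21} for its use with degenerate operators, \cite{IS13,Zha26} for the distinction between bounded and large slopes, and \cite{IN10} for the local limit of a single phase. Two difficulties are specific to our problem.

The first is that the coefficient has no limit. Blow-ups satisfy only two extremal inequalities, which formally mean
\begin{equation}\label{limit}
\Delta v+(r(x)-2)\,D^2v\,\nu\cdot\nu=0
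\end{equation}
for an unknown measurable $r(x)$, where $\nu$ is either $Dv/|Dv|$ or a constant vector. For the normalized $r(x)$-Laplacian, H\"older estimates by coupling are in \cite{AHP17}, and $C^{1,\alpha}$ estimates for Lipschitz exponents are in \cite{Sil22}. We need the measurable case, and we give a proof. It rests on the fact that $|Dv|^2$, or $\partial_\nu v$ when $\nu$ is constant, solves an equation in \emph{divergence} form. The use of De Giorgi's theorem for a nondivergence problem with two operators goes back to Brezis and Evans \cite{BE79}. The subsequent alternative between small gradient and flatness is classical \cite{DiB83,JS17}.

The second difficulty is compactness. The nonlocal Ishii--Lions method compares the same operator at two points. Here the two points may carry different orders and different growths, and the two singular integrals cannot be compared. We therefore perform a second blow-up around the two maximum points and apply the argument of \cite{IL90} only in the limit, where both inequalities have become local. One-sided bounds suffice for this passage to the limit, and the maximum provides exactly those.

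\smallskip
Some problems remain open.

$\bullet$ Our threshold $s_0$ comes from compactness and is not explicit. We do not know the exact set of $(s,t)$ for which \eqref{informal} holds. In particular, our theorem does not replace the results of \cite{DP19,FZ26} for orders far from $1$.

$\bullet$ We do not treat the endpoint $tq=sp+\beta$ when $p<q$. When $p=q$ the result fails there.

\section{Assumptions and main results}\label{sec:setting}

We fix $n\ge2$ and $1<p_0\le2\le p_1<\infty$, and consider
\begin{equation}\label{eq}
\cL u=f\quad\text{in }B_2,
\end{equation}
with $f$ bounded and $\cL$ as in \eqref{L}. The exponents may depend on $x$. At every $x\in B_2$ we assume that
\begin{equation}\label{H1}
p_0\le p\le q\le p_1,\qquad s_0\le s<1,\qquad s_0\le t<1 .
\end{equation}
The kernels are measurable and even in $y$, with
\begin{equation}\label{H2}
\Lambda^{-1}\le |y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad \Lambda^{-1}\le |y|^{n+tq}K_{tq}(x,y)\le\Lambda .
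\end{equation}
The coefficient $a(x,\cdot)\ge0$ is measurable, and there are $a_0(x)\in[0,\infty)$ and $\beta=\beta(x)\ge0$ such that
\begin{equation}\label{H3}
|a(x,y)-a_0(x)|\le M\min\{|y|,1\}^\beta,\qquad\text{and $a(x,\cdot)$ is even if $\beta<1$},
\end{equation}
\begin{equation}\label{H4}
tq\le sp+\beta-\kappa .
\end{equation}
Here $M\ge0$ and $\kappa\in(0,1/4]$ are constants. For constant exponents, \eqref{H4} just says that $tq<sp+\beta$. No regularity in $x$ is assumed for any of these objects, and $a_0$ need not be bounded. Viscosity solutions are defined in Section~\ref{sec:visc}.

\begin{theorem}\label{thm:main}
There exist $\alpha,s_0\in(0,1)$ and $\Lambda>1$, depending only on $n,p_0,p_1$, with the following property. Assume \eqref{H1}--\eqref{H4} and let $u$ be a bounded viscosity solution to \eqref{eq}. Then $u\in C^{1,\alpha}(B_1)$ and
\[
\|u\|_{C^{1,\alpha}(B_1)}\le c\,N,\qquad N:=\sup_{\R^n}|u|+\sup_{B_2}|f|^{\frac1{p-1}},
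\]
where $c$ depends only on $n,p_0,p_1,\kappa$ and on an upper bound for $M(1+N)^{p_1-p_0}$.
\end{theorem}

If $a$ does not depend on $y$, we may take $M=0$, $\beta=p_1+1$ and $\kappa=1/4$. This gives \eqref{informal}, in the following form.

\begin{corollary}\label{cor}
Let $a:B_2\to[0,\infty)$ be arbitrary, and let $p,q,s,t$ be constants or functions of $x$ satisfying \eqref{H1}. Every bounded viscosity solution to \eqref{model} in $B_2$ satisfies $\|u\|_{C^{1,\alpha}(B_1)}\le c(n,p_0,p_1)N$.
\end{corollary}

The second theorem shows that the hypotheses are needed.

\begin{theorem}\label{thm:sharp}
Consider the model kernels and constant exponents. In each of the following cases, $\cL u=0$ in $B_2$ has a bounded viscosity solution that is not Lipschitz continuous near the origin.
\begin{enumerate}
\item[(i)] For any $1<p<q$: with suitable $s,t\in(0,1)$ such that $sp>p-1$ and $tq>q-1$, and a suitable bounded $a=a(x)\ge0$.
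\item[(ii)] For any $1<p\le q$, $s,t\in(0,1)$ and $\beta\ge0$ such that $tq>sp+\beta$, or such that $p=q$ and $tq=sp+\beta$: with a suitable coefficient, even in $y$, satisfying $0\le a(x,y)\le M\min\{|y|,1\}^\beta$ for some $M$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $p=q$, $s=t$, $\beta=0$ of Theorem~\ref{thm:sharp}(ii) also shows that $\Lambda$ cannot be arbitrary in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
The proof uses the equation at one contact point at a time. The coefficient and the exponents may therefore depend on the solution, and even on the test function. For instance, the growth and the order may switch according to the sign of $u$. Taking $a\equiv0$ gives a gradient estimate for $(-\Delta)^{s(x)}_{p(x)}$ with measurable exponents. Coefficients $a(x,y)=A(x,x+y)$ with $A$ bounded and Lipschitz, which arise from energies, satisfy \eqref{H3} with $\beta=1$.
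\end{remark}

\begin{remark}
The estimates are uniform as $s,t\to1$; compare \cite[Remark~3]{DP19}. This does not conflict with the sharpness of \cite{CM15b}. Up to constants, the limit of \eqref{model} is $-\Delta_pu-a(x)\Delta_qu=f$, which is not the Euler--Lagrange equation of Zhikov's energy.
\end{remark}

Below, $c$ denotes a constant depending only on $n,p_0,p_1$, unless stated otherwise. In arguments with sequences, $C$ denotes a constant independent of the index $k$, and subsequences are not relabeled. We write
\[
\exc(v;\rho):=\min_{b\in\R^n}\ \sup_{x\in B_\rho}|v(x)-v(0)-b\cdot x| .
\]

\section{Viscosity solutions and their local limits}\label{sec:visc}

Throughout, $u$ is bounded and measurable in $\R^n$ and continuous in $B_2$.

\begin{definition}
A \emph{test function} for $u$ at $x\in B_2$ is a function $\varphi\in C^2(\overline{B_\varrho(x)})$, with $B_\varrho(x)\Subset B_2$, such that $\varphi\ge u$ in $B_\varrho(x)$, $\varphi(x)=u(x)$ and $D\varphi(x)\ne0$. We set $\varphi_\varrho:=\varphi$ in $B_\varrho(x)$ and $\varphi_\varrho:=u$ elsewhere. We call $u$ a \emph{viscosity subsolution} to \eqref{eq} if $\cL\varphi_\varrho(x)\le f(x)$ for every test function. It is a \emph{viscosity solution} if, in addition, $-u$ is a subsolution with datum $-f$.
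\end{definition}

Nothing is required at critical points of $\varphi$, so our results also apply under the more restrictive definition of \cite{DP19}. The principal values exist. Indeed, by Lemma~\ref{lem:ineq}(ii), the integrals converge absolutely near $y=0$ after subtracting the odd term $J_r(-D\varphi(x)\cdot y)$, $r\in\{p,q\}$. This term integrates to zero against even kernels, and it is absolutely integrable against $(a-a_0)K_{tq}$ if $\beta\ge1$.

By scaling (Lemma~\ref{lem:scaling}) it will be enough to study the following class.

\begin{definition}\label{def:N}
Let $0<\eps\le1/(4p_1)$. We write $u\in\cN(\eps)$ if $|u|\le1$ and the following holds for both $u$ and $-u$. For every test function $\varphi$ at a point $x\in B_2$ there is an operator of the form \eqref{L} with $\cL\varphi_\varrho(x)\le\eps$ whose data at $x$ satisfy:
\begin{itemize}
\item[--] \eqref{H1} with $s_0=1-\eps$, and \eqref{H2} with $\Lambda=1+\eps$ and even kernels;
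\item[--] $a\ge0$ and, for some $a_0,\beta\ge0$ with $tq\le sp+\beta$,
\begin{equation}\label{small}
|a(y)-a_0|\le\eps|y|^\beta\ \text{ for }|y|\le1,\qquad\int_{|y|>1}\frac{|a(y)-a_0|}{|y|^{n+tq}}\dd y\le\eps,
\end{equation}
where $a$ is even if $\beta<1$.
\end{itemize}
\end{definition}

We next describe the limit problem. For a unit vector $\nu$ and a symmetric matrix $X$, let
\[
\cP(\nu,X):=\max_{p_0\le r\le p_1}\big\{\tr X+(r-2)X\nu\cdot\nu\big\}.
\]
Let $v$ be upper semicontinuous with values in $[-\infty,\infty)$, and let $J^{2,+}v(x)$ be its superjet \cite{CIL92} at a point where $v(x)$ is finite. We call $v$ a \emph{local subsolution of type $0$} if $\cP(\xi/|\xi|,X)\ge0$ whenever $(\xi,X)\in J^{2,+}v(x)$ and $\xi\ne0$. For a unit vector $e$, we call it a \emph{local subsolution of type $e$} if $\cP(e,X)\ge0$ whenever $(\xi,X)\in J^{2,+}v(x)$. Types $e$ and $-e$ coincide. A \emph{local solution} is a continuous $v$ such that $v$ and $-v$ are local subsolutions of the same type.

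Fix $\alpha\in(0,1/(4p_1)]$. Given $u_k\in\cN(\eps_k)$ with $\eps_k\to0$, a \emph{blow-up} is a sequence
\begin{equation}\label{blow}
v_k(x)=\frac{u_k(x_k+\rho_kx)-u_k(x_k)-\rho_k\,b_k\cdot x}{m_k},\qquad x\in\R^n,
\end{equation}
such that
\begin{equation}\label{blow2}
x_k\to0,\qquad\rho_k\to0^+,\qquad|b_k|\le C,\qquad C^{-1}\rho_k^{1+\alpha}\le m_k\le C .
\end{equation}
Its normalized slope is $\zeta_k:=\rho_kb_k/m_k$. The blow-up is \emph{of type $0$} if $b_k=0$ for all $k$, and \emph{of type $e$} if $|\zeta_k|\to\infty$ and $\zeta_k/|\zeta_k|\to e$.

\begin{proposition}\label{prop:limit}
Let $v_k$ be a blow-up of type $0$ or $e$ such that $v_k(x)\le C(1+|x|^{1+\alpha})$ in $\R^n$. Then the upper relaxed limit $v(x):=\limsup_{k\to\infty,\,z\to x}v_k(z)$ is a local subsolution of the same type in $\R^n$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a quadratic polynomial with Hessian $Q$ such that $v-\varphi$ has a finite strict maximum over $\overline{B_{2\delta}(\bar z)}$ at $\bar z$, where $\delta\le1$. For type $0$ assume $D\varphi(\bar z)\ne0$ and let $\nu$ be its direction. For type $e$ let $\nu=e$. It suffices to show that $\cP(\nu,Q)\ge0$. Suppose that $\cP(\nu,Q)<0$.

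\emph{Step 1: a global barrier.} Along a subsequence, $v_k-\varphi$ attains its maximum over that ball at points $z_k\to\bar z$ with $v_k(z_k)\to v(\bar z)$. Hence, for some $A$ independent of $k$,
\[
v_k(z_k+z)-v_k(z_k)\le\chi(z):=\begin{cases}D\varphi(z_k)\cdot z+\frac12Qz\cdot z,&|z|<\delta,\\ A|z|^{1+\alpha},&|z|\ge\delta .\end{cases}
\]
We now omit most indices $k$. Put $\xi:=\zeta+D\varphi(z_k)$. Then $\xi/|\xi|\to\nu$, and $|\xi|$ is comparable to $1+|\zeta|$. Moreover
\begin{equation}\label{mxi}
m|\xi|\le C(m+\rho)\le C .
\end{equation}
With $\bar x:=x_k+\rho z_k$ we have
\[
u_k(\bar x+y)-u_k(\bar x)\le\psi(y):=b\cdot y+m\chi(y/\rho)\quad\text{in }\R^n,\qquad D\psi(0)=m\xi/\rho\ne0 .
\]
Let $w:=\psi$ in $B_{\delta\rho}$ and $w:=u_k(\bar x+\cdot)-u_k(\bar x)$ elsewhere. Choose $T$ independent of $k$ with $|w|,|b|,m|\xi|\le T$, and set $\tilde\psi:=\min\{\psi,T\}$. Then $-T\le w\le\tilde\psi\le\psi$.

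Definition~\ref{def:N} provides data $p,q,s,t,\beta,a,a_0$ and kernels, depending on $k$, for the test function $u_k(\bar x)+\psi(\cdot-\bar x)$ in $B_{\delta\rho}(\bar x)$. We may assume that $p$ and $q$ converge. Since $a,a_0\ge0$, we have $aJ_q(w)\le a_0J_q(\psi)+(a-a_0)J_q(\tilde\psi)$. Therefore
\begin{equation}\label{basic}
-\eps\le I_{sp}+a_0I_{tq}+\cE,
\end{equation}
where, for $(\sigma,r)=(s,p)$ or $(t,q)$,
\[
I_{\sigma r}:=(1-\sigma)\,\PV\int J_r(\psi)K_{\sigma r}\dd y,\qquad\cE:=(1-t)\,\PV\int(a-a_0)J_q(\tilde\psi)K_{tq}\dd y .
\]

\emph{Step 2: the two phases have the same sign.} Set $D_{\sigma r}:=m^{r-1}\rho^{-\sigma r}|\xi|^{r-2}$, and note that $\sigma r\ge r-1/4$. The substitution $y=\rho z$ and Lemma~\ref{lem:ineq}(ii)--(iii) give
\begin{align}
(1-\sigma)\int_{|y|<\delta\rho}\frac{|J_r(\psi)-J_r(D\psi(0)\cdot y)|}{|y|^{n+\sigma r}}\dd y&\le CD_{\sigma r},\label{near}\\
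\int_{|y|\ge\delta\rho}\frac{|J_r(\psi)-J_r(b\cdot y)|}{|y|^{n+\sigma r}}\dd y&\le CD_{\sigma r}.\label{far}
\end{align}
The kernels are even, so these two odd terms may be subtracted in $I_{\sigma r}$. By \eqref{far} and $1-\sigma\le\eps$, the outer region then contributes at most $C\eps D_{\sigma r}$. By \eqref{near}, replacing $K_{\sigma r}$ with $|y|^{-n-\sigma r}$ in the inner region also costs at most $C\eps D_{\sigma r}$. Lemma~\ref{lem:ineq}(iv) and $\cP(\nu,Q)<0$ show that $I_{\sigma r}/D_{\sigma r}$ has a negative limit. So, with $D:=D_{sp}$ and $k$ large,
\begin{equation}\label{sign}
I_{sp}\le-C^{-1}D,\qquad a_0I_{tq}\le0 .
\end{equation}
This is the only place where $a_0$ matters, and only its sign is used.

We also have $D\ge C^{-1}$. If $p\ge2$, then \eqref{blow2} gives $CD\ge\rho^{(1+\alpha)(p-1)-sp}\ge1$. If $p<2$, then \eqref{mxi} gives $CD\ge m(m+\rho)^{p-2}\rho^{-sp}$. The last expression increases with $m$, so $CD\ge\rho^{p-1+\alpha-sp}\ge1$.

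\emph{Step 3: $|\cE|\le C\eps D$.} By \eqref{small}, the region $|y|>1$ contributes at most $C\eps\le C\eps D$.

In the region $\delta\rho\le|y|\le1$ we subtract $J_q(b\cdot y)$ from $J_q(\tilde\psi)$. There $b\cdot y\le\tilde\psi\le\psi$. Since $J_q'\le CJ_p'$ on $[-T,T]$,
\[
0\le J_q(\tilde\psi)-J_q(b\cdot y)\le C\big(J_p(\psi)-J_p(b\cdot y)\big).
\]
Also $|a-a_0|\,|y|^{-tq}\le\eps|y|^{-sp}$. By \eqref{far}, the difference contributes at most $C\eps D$.

In the region $|y|<\delta\rho$ we have $\tilde\psi=\psi$, and we subtract $J_q(D\psi(0)\cdot y)$. By \eqref{near}, the difference contributes at most $C\eps\rho^\beta D_{tq}$, and
\begin{equation}\label{ratio}
\rho^\beta D_{tq}=(m|\xi|)^{q-p}\rho^{sp+\beta-tq}D\le CD .
\end{equation}

The subtracted terms contribute nothing if $a$ is even. Otherwise $\beta\ge1$, so that
\[
(1-t)\int_{|y|<R}|y|^{\beta+q-1-n-tq}\dd y\le cR^{\beta+q-1-tq}.
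\]
They then contribute at most $C\eps\big(1+(m|\xi|)^{q-1}\rho^{\beta-tq}\big)$. If $m\le\rho$, the last product is at most $C\rho^{\beta-1+q(1-t)}\le C$ by \eqref{mxi}. If $m>\rho$, then $|\xi|\le C$, and the product equals $|\xi|\rho^\beta D_{tq}\le CD$ by \eqref{ratio}. This completes Step 3.

Now \eqref{basic} and \eqref{sign} give $-\eps\le(-C^{-1}+C\eps)D$. This is impossible as $\eps\to0$, because $D\ge C^{-1}$.
\end{proof}

\section{The fundamental estimates}

\subsection{A Liouville theorem for the limit problem}

\begin{proposition}\label{prop:liouville}
There is $\alpha_0=\alpha_0(n,p_0,p_1)\in(0,1)$ such that every local solution $v$ in $B_2$, of either type, satisfies
\begin{equation}\label{decay}
\exc(v;\rho)\le c\,\rho^{1+\alpha_0}\sup_{B_1}|v|\qquad\text{for }0<\rho\le1 .
\end{equation}
In particular, a local solution in $\R^n$ with $|v(x)|\le C(1+|x|^{1+\alpha})$ for some $\alpha<\alpha_0$ is affine.
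\end{proposition}

We call $w$ a \emph{strong solution} if $w\in W^{2,m}_{\rm loc}$ for all $m<\infty$ and $w$ satisfies \eqref{limit} almost everywhere for some measurable $r(x)\in[p_0,p_1]$. For type $e$ we take $\nu=e$. For type $0$ we take $\nu=Dw/|Dw|$, and any fixed unit vector on $\{Dw=0\}$, where $D^2w=0$ almost everywhere. In both cases the matrix
\[
\mathsf A(x):=I+(r(x)-2)\,\nu\otimes\nu
\]
has eigenvalues in $[p_0-1,p_1-1]$, and the equation is $\tr(\mathsf AD^2w)=0$. Strong solutions are local solutions, by Bony's maximum principle \cite{Bon67}. The first lemma is an approximate converse.

\begin{lemma}\label{lem:approx}
A local solution $v$ in $B_2$ is the uniform limit in $B_1$ of strong solutions of the same type.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $v^+\ge v\ge v^-$ be sup- and inf-convolutions of $v|_{\overline{B_{3/2}}}$. For a small convolution parameter, $v^+$ and $-v^-$ are semiconvex local subsolutions in $B_1$, and $|v^\pm-v|\le\delta/2$ in $\overline{B_1}$. Put $\psi_1:=v^+-\delta$ and $\psi_2:=v^-+\delta$. Then
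\[
v-\delta\le\psi_1\le v-\delta/2,\qquad v+\delta/2\le\psi_2\le v+\delta,
\]
and $\Delta\psi_1\ge-H$, $\Delta\psi_2\le H$ in distributions, for some $H>0$.

We solve the double obstacle problem for the Laplacian. Let $h(\tau):=\min\{(\tau+1)_+,1\}$ and $0<\lambda<\delta$. Schauder's fixed point theorem gives a solution to
\[
\Delta w_\lambda=H\,h\Big(\frac{w_\lambda-\psi_2}\lambda\Big)-H\,h\Big(\frac{\psi_1-w_\lambda}\lambda\Big)\ \text{ in }B_1,\qquad w_\lambda=v\ \text{ on }\partial B_1 .
\]
In the open set $\{w_\lambda<\psi_1\}\Subset B_1$ we have $\Delta w_\lambda=-H\le\Delta\psi_1$, so this set is empty by the maximum principle. Likewise $w_\lambda\le\psi_2$. Since $|\Delta w_\lambda|\le H$, a subsequence converges as $\lambda\to0$ to some $w$ that belongs to every $W^{2,m}_{\rm loc}(B_1)$. It satisfies $\psi_1\le w\le\psi_2$, with $\Delta w\le0$ in $\{w<\psi_2\}$ and $\Delta w\ge0$ in $\{w>\psi_1\}$. In particular $|w-v|\le\delta$.

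Where $\Delta w=0$, take $r=2$. At almost every point where $\Delta w<0$, the function $w$ is twice differentiable, has nonzero gradient, and touches $\psi_1$ from above. There $\cP(\nu,D^2w)\ge0>\Delta w$, so \eqref{limit} holds for some $r\in[p_0,p_1]$ by the intermediate value theorem. This $r=2-\Delta w/(D^2w\,\nu\cdot\nu)$ is measurable. The set $\{\Delta w>0\}$ is treated in the same way with $\psi_2$.
\end{proof}

We use freely the De Giorgi--Nash--Moser and Krylov--Safonov estimates, as in \cite[Chapters 8 and 9]{GT01}.

\begin{lemma}\label{lem:e}
There are $\alpha_1\in(0,1)$ and $c_1$, depending only on $n,p_0,p_1$, such that local solutions of type $e$ in $B_2$ satisfy $\|v\|_{C^{1,\alpha_1}(B_{1/4})}\le c_1\sup_{B_1}|v|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} it suffices to consider a strong solution $w$ in $B_1$ with $|w|\le1$. Put $g:=\partial_ew$. Differentiating $\Delta w+(r-2)\partial_eg=0$ in the direction $e$, in the sense of distributions, gives $\dv(\mathsf ADg)=0$. Let $\eta\in C_c^\infty(B_1;[0,1])$ equal $1$ in $B_{7/8}$. By Caccioppoli's inequality,
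\[
\int\eta^4g^2=-\int w\,\partial_e(\eta^4g)\le c\int\big(\eta^4|Dg|+\eta^3|g|\big)\le c\Big(\int\eta^4g^2\Big)^{1/2}.
\]
Thus $\|g\|_{L^2(B_{7/8})}\le c$, and De Giorgi's theorem bounds $g$ in $C^{0,\alpha_1}(B_{3/4})$. Caccioppoli's inequality and $|\Delta w|\le c|Dg|$ now give
\[
\int_{B_\rho(x)}|\Delta w|\le c\rho^{n-1+\alpha_1}\qquad\text{for }x\in B_{1/2},\ \rho\le1/8 .
\]
By this Morrey bound, the Newtonian potential of $\mathbf 1_{B_{1/2}}\Delta w$ is bounded in $C^{1,\alpha_1}(B_{1/2})$. It differs from $w$ by a bounded harmonic function in $B_{1/2}$, and the lemma follows.
\end{proof}

The next lemma is a small perturbation result of the kind introduced in \cite{Sav07}.

\begin{lemma}\label{lem:flat}
There is $\delta_1=\delta_1(n,p_0,p_1)>0$ such that the following holds. If $w$ is a strong solution of type $0$ in $B_2$ and $|w-w(0)-e\cdot x|\le\delta_1$ in $B_2$ for a unit vector $e$, then $\exc(w;\rho)\le c\rho^{1+\alpha_1/2}$ for $\rho\le2$.
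\end{lemma}

\begin{proof}
Assume $w(0)=0$. Fix $\theta\in(0,1/8]$ with $c_1(2\theta)^{1+\alpha_1}<\theta^{1+\alpha_1/2}$. We claim that there is $\delta_0>0$ such that, if $|b|\ge1/2$ and $|w-b\cdot x|\le\delta\le\delta_0$ in $B_2$, then
\[
|w-b'\cdot x|\le\delta\,\theta^{1+\alpha_1/2}\ \text{ in }B_{2\theta}\qquad\text{for some $b'$ with }|b'-b|\le c_1\delta .
\]
Otherwise there are counterexamples $w_k,b_k$ with $\delta_k\to0$ and $b_k/|b_k|\to e'$. The functions $g_k:=(w_k-b_k\cdot x)/\delta_k$ are bounded by $1$ and solve $\tr(\mathsf A_kD^2g_k)=0$. By the Krylov--Safonov estimate a subsequence converges locally uniformly in $B_2$ to some $g$. If $g_k-\varphi$ has a local extremum, so does $w_k-(b_k\cdot x+\delta_k\varphi)$, and the direction of $b_k+\delta_kD\varphi$ tends to $e'$. Hence $g$ is a local solution of type $e'$. By Lemma~\ref{lem:e}, the vector $b'=b_k+\delta_kDg(0)$ works for large $k$, a contradiction.

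Apply the claim successively to $\theta^{-j}w(\theta^jx)$ with $\delta=\delta_1\theta^{j\alpha_1/2}$. The slope moves by at most $c\delta_1$ in total, so its norm stays above $1/2$ if $\delta_1$ is small.
\end{proof}

\begin{lemma}\label{lem:bochner}
Let $w$ be a strong solution of type $0$ in $B_1$.
\begin{enumerate}
\item[(a)] We have $\sup_{B_{1/4}}|Dw|\le c\sup_{B_1}|w|$.
\item[(b)] For every $\delta>0$ there is $\theta=\theta(n,p_0,p_1,\delta)<1$ such that, if $|Dw|\le1$ in $B_1$ and $\sup_{B_{1/8}}|Dw|>\theta$, then $|w-w(0)-e\cdot x|\le\delta$ in $B_{1/8}$ for some unit vector $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:=|Dw|^2$, so that $Dg=2D^2w\,Dw$. The equation gives, almost everywhere,
\[
\mathsf ADg=2\big(D^2w\,Dw-\Delta w\,Dw\big),\qquad g(\Delta w)^2=\tfrac14(r-2)^2(\nu\cdot Dg)^2\le c_0\,\mathsf ADg\cdot Dg,
\]
with $c_0=c_0(p_0,p_1)$. The right-hand side of the first identity does not contain $r(x)$. Its distributional divergence is computed by mollifying $w$, and we obtain
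\[
\dv(\mathsf ADg)=2\big(|D^2w|^2-(\Delta w)^2\big).
\]
Fix an integer $\ell\ge2c_0+2$ and test with $\ell g^{\ell-1}\phi$, where $0\le\phi\in C_c^\infty(B_1)$. The term $2\ell g^{\ell-1}(\Delta w)^2\phi$ is absorbed by $\ell(\ell-1)g^{\ell-2}(\mathsf ADg\cdot Dg)\phi$. What remains is
\begin{equation}\label{sub}
\int\mathsf AD(g^\ell)\cdot D\phi+2\ell\int g^{\ell-1}|D^2w|^2\phi\le0 .
\end{equation}
In particular $g^\ell$ is a weak subsolution for $\dv(\mathsf AD\,\cdot)$.

(a) Assume $|w|\le1$, and let $\eta\in C_c^\infty(B_1;[0,1])$ equal $1$ in $B_{1/2}$. Take $\phi=\eta^{2\ell+2}$ in \eqref{sub}. Since $|D(g^\ell)|\le cg^{\ell-1/2}|D^2w|$, we find
\[
\int\eta^{2\ell+2}g^{\ell-1}|D^2w|^2\le c\int(\eta^2g)^\ell .
\]
Integration by parts and the Cauchy--Schwarz inequality then give
\begin{align*}
\int(\eta^2g)^{\ell+1}&=-\int w\,\dv\big(\eta^{2\ell+2}g^\ell Dw\big)\le c\int\big(\eta^{2\ell+2}g^\ell|D^2w|+\eta^{2\ell+1}g^{\ell+1/2}\big)\\
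&\le c\Big(\int(\eta^2g)^{\ell+1}\Big)^{1/2}\Big(\int(\eta^2g)^\ell\Big)^{1/2}.
\end{align*}
By H\"older's inequality, $\int(\eta^2g)^{\ell+1}\le c$. The local maximum principle for $g^\ell$ proves (a).

(b) Suppose that $|Dw_k|\le1$ in $B_1$ and $\sup_{B_{1/8}}|Dw_k|\to1$. It suffices to show that a subsequence of $w_k-w_k(0)$ converges uniformly in $B_{1/8}$ to some $e\cdot x$ with $|e|=1$.

The functions $Z_k:=1-g_k^\ell\in[0,1]$ are supersolutions and $\inf_{B_{1/8}}Z_k\to0$. By the weak Harnack inequality, $Z_k\to0$ in $L^2(B_{1/4})$. Let $\eta\in C_c^\infty(B_{1/4};[0,1])$ equal $1$ in $B_{1/8}$. The logarithmic Caccioppoli inequality gives $\int\eta^2|DZ_k|^2(Z_k+\lambda)^{-2}\le c$ for all $\lambda>0$. Together with \eqref{sub} for $\phi=\eta^2$, it yields
\[
\int\eta^2g_k^{\ell-1}|D^2w_k|^2\le c\int\eta|DZ_k|\le c\|Z_k\|_{L^2(B_{1/4})}\to0 .
\]
So the fields $F_k:=|Dw_k|^{\ell-1}Dw_k$ satisfy $DF_k\to0$ and $|F_k|\to1$ in $L^2(B_{1/8})$. By Poincar\'e's inequality a subsequence converges in $L^2(B_{1/8})$ to a constant unit vector $e$. Then $Dw_k\to e$ in measure in $B_{1/8}$, and the uniform Lipschitz bound gives the claim.
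\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
Take $\theta$ from Lemma~\ref{lem:bochner}(b) with $\delta=\delta_1/16$. Increasing it, we may write $\theta=8^{-\alpha_0}$ with $0<\alpha_0\le\alpha_1/2$. For type $e$, estimate \eqref{decay} follows from Lemma~\ref{lem:e}.

For type $0$, Lemmas~\ref{lem:approx} and~\ref{lem:bochner}(a) and a dilation reduce us to a strong solution $w$ with $|Dw|\le1$ in $B_1$. Let $j\in\{0,1,\dots,\infty\}$ be the first index with $\sup_{B_{8^{-j-1}}}|Dw|>\theta^{j+1}$. For $8^{-j}\le\rho\le1$ we have
\[
\exc(w;\rho)\le\rho\sup_{B_\rho}|Dw|\le c\rho^{1+\alpha_0}.
\]
If $j<\infty$, Lemma~\ref{lem:bochner}(b) applies to $\tilde w(x):=(8/\theta)^jw(8^{-j}x)$, and then Lemma~\ref{lem:flat} applies to $16\tilde w(x/16)$. Thus $\exc(\tilde w;\rho)\le c\rho^{1+\alpha_0}$ for $\rho\le1$. Scaling back gives the same bound for $w$ when $\rho\le8^{-j}$. This proves \eqref{decay}.

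For an entire solution, \eqref{decay} applied to $v(Rx)$ gives $\exc(v;\rho)\le C\rho^{1+\alpha_0}R^{\alpha-\alpha_0}$ for large $R$. Let $R\to\infty$.
\end{proof}

\subsection{Compactness of blow-ups}

We use one comparison function for each type. For type $0$ it is $\Phi(z):=|z|^{3/4}$. For type $e$, write $z=z'+z_ee$ with $z'\perp e$ and set
\[
\Phi(z):=|z|^{1/2}+H|Sz|^{1/2},\qquad Sz:=z'+\vartheta z_ee,\qquad H:=10p_1,\quad\vartheta:=(20H)^{-2}.
\]
In both cases $\Phi$ is positive and smooth away from the origin. It is homogeneous of degree $\gamma=3/4$ or $\gamma=1/2$, respectively.

\begin{lemma}\label{lem:two}
Let $z\ne0$. There are no local subsolutions $U$ and $-V$ of the same type such that $U(0)=V(0)=0$ and
\[
U(x)-V(y)\le\Phi(z+x-y)-\Phi(z)\qquad\text{for all $x,y$ near $0$}.
\]
\end{lemma}

\begin{proof}
Let $B:=D^2\Phi(z)$. Let $\nu:=z/|z|=D\Phi(z)/|D\Phi(z)|$ for type $0$, and $\nu:=e$ for type $e$. We first find $\tau\perp\nu$ with $|\tau|\in\{0,1\}$ such that
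\begin{equation}\label{gauge}
4B\tau\cdot\tau+\lambda B\nu\cdot\nu<0\qquad\text{for all }\lambda\in(0,2p_1].
\end{equation}
For type $0$ we have $B\nu\cdot\nu<0$, and $\tau=0$ works.

For type $e$, note that the second derivative of $|z|^{1/2}$ in a unit direction $\omega$ is at most $\frac12|z|^{-3/2}$, and at most $-\frac1{10}|z|^{-3/2}$ if $(\omega\cdot z)^2\ge\frac45|z|^2$. If $|z'|\ge2\vartheta|z_e|$, take $\tau=z'/|z'|$. Since $|Sz|\le|z|$ and $H\vartheta^2\le1$,
\[
B\tau\cdot\tau\le(\tfrac12-p_1)|Sz|^{-3/2},\qquad Be\cdot e\le|Sz|^{-3/2},
\]
which gives \eqref{gauge}. If $|z'|<2\vartheta|z_e|$, then $z_e^2\ge\frac45|z|^2$ and $|Sz|\ge\vartheta|z|/2$. Hence $Be\cdot e\le(-\frac1{10}+H\sqrt{2\vartheta})|z|^{-3/2}<0$, and $\tau=0$ works.

Suppose now that $U,V$ exist, and apply the theorem on sums \cite[Theorem~3.2]{CIL92} at $(0,0)$. Infinite values cause no trouble, since one can apply it to $\max\{U,-1\}$ and $\min\{V,1\}$. For every $\delta>0$ we obtain elements $(D\Phi(z),X)$ and $(D\Phi(z),Y)$ of the closed superjet of $U$ and the closed subjet of $V$ at $0$ such that, with $B_\delta:=B+\delta B^2$,
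\begin{equation}\label{sums}
Xh\cdot h-Yh'\cdot h'\le B_\delta(h-h')\cdot(h-h')\qquad\text{for all }h,h'\in\R^n .
\end{equation}
Let $\tr'$ denote the trace on $\nu^\perp$. For some $r_1,r_2\in[p_0,p_1]$,
\[
\tr'X+(r_1-1)X\nu\cdot\nu\ \ge\ 0\ \ge\ \tr'Y+(r_2-1)Y\nu\cdot\nu .
\]
Taking $h=h'$ in \eqref{sums} gives $X\le Y$. Taking $h=-h'=\tau$ then gives $\tr'(X-Y)\le4B_\delta\tau\cdot\tau$. Taking $(h,h')=(\nu,0)$ and $(0,\nu)$ bounds both $X\nu\cdot\nu$ and $-Y\nu\cdot\nu$ by $B_\delta\nu\cdot\nu$. Altogether
\[
0\le4B_\delta\tau\cdot\tau+(r_1+r_2-2)B_\delta\nu\cdot\nu .
\]
Since $r_1+r_2-2\in[2p_0-2,2p_1]$, this contradicts \eqref{gauge} as $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $v_k$ be a blow-up of type $0$ or $e$ with $|v_k(x)|\le C(1+|x|^{1+\alpha})$ in $\R^n$. Then a subsequence converges locally uniformly to a local solution of the same type in $\R^n$.
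\end{proposition}

\begin{proof}
Fix $R>0$. We show that $v_k(y_k)-v_k(y_k')\to0$ whenever $y_k,y_k'\in B_R$ and $y_k-y_k'\to0$. The Arzel\`a--Ascoli argument then gives a continuous limit, and Proposition~\ref{prop:limit} applied to $\pm v_k$ concludes the proof. Note that $v_k$ is continuous in $\overline{B_{R+2}}$ for large $k$.

\emph{Step 1: the second blow-up.} Let $O$ exceed the oscillation of every $v_k$ in $\overline{B_{R+2}}$, and set $h(x):=O(|x|-R)_+$. Given $L_k\to\infty$, suppose that
\[
W_k(x,y):=v_k(x)-v_k(y)-L_k\Phi(x-y)-h(x)-h(y)
\]
has a positive maximum over $\overline{B_{R+2}}\times\overline{B_{R+2}}$, attained at $(\bar x_k,\bar y_k)$. Then $\bar x_k,\bar y_k\in B_{R+1}$ and
\[
d_k:=|\bar x_k-\bar y_k|>0,\qquad A_k:=L_kd_k^\gamma\le C,\qquad d_k\to0,\qquad d_k/A_k\to0 .
\]
We claim that this is impossible for type $0$, and also for type $e$ if
\begin{equation}\label{large}
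|\zeta_k|\,d_k/A_k\to\infty .
\end{equation}

Set
\[
U_k(x):=\frac{v_k(\bar x_k+d_kx)-v_k(\bar x_k)}{A_k},\qquad V_k(y):=\frac{v_k(\bar y_k+d_ky)-v_k(\bar y_k)}{A_k}.
\]
These are of the form \eqref{blow}, with radius $\rho_kd_k$, amplitude $m_kA_k$ and slope $b_k$. They satisfy \eqref{blow2}, because $d_k^{1+\alpha}\le A_k\le C$. Their normalized slope is $\zeta_kd_k/A_k$, so they are blow-ups of the same type as $v_k$. With $z_k:=(\bar x_k-\bar y_k)/d_k$, maximality gives
\begin{equation}\label{UV}
U_k(x)-V_k(y)\le\Phi(z_k+x-y)-\Phi(z_k)+O\,\frac{d_k}{A_k}(|x|+|y|)\qquad\text{for }|x|,|y|\le\frac1{d_k}.
\end{equation}
Taking $y=0$ we get $U_k(x)\le C(1+|x|)$ for $|x|\le1/d_k$. For $|x|>1/d_k$, the growth of $v_k$ gives $U_k(x)\le C(d_k|x|)^{1+\alpha}/A_k\le C|x|^{1+\alpha}$. The same upper bounds hold for $-V_k$.

Pass to a subsequence along which $z_k\to z\in\Sp$ and both $-U_k$ and $V_k$ $\Gamma$-converge \cite[Theorem~8.5]{DM93}, say to $-U$ and $V$. Then $U$ and $-V$ are the upper relaxed limits of $U_k$ and $-V_k$. By Proposition~\ref{prop:limit} they are local subsolutions. Inserting recovery sequences in \eqref{UV}, we find $U(x)-V(y)\le\Phi(z+x-y)-\Phi(z)$. Since $U(0)\ge0\ge V(0)$, both values are zero. This contradicts Lemma~\ref{lem:two} and proves the claim.

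\emph{Step 2: type $0$.} We have
\begin{equation}\label{holder}
\limsup_{k\to\infty}\,[v_k]_{C^{0,3/4}(B_R)}<\infty .
\end{equation}
Otherwise, along a subsequence, we could choose $L_k\to\infty$ with $\max W_k>0$, against Step 1.

\emph{Step 3: type $e$.} The functions $(v_k+\zeta_k\cdot x)/|\zeta_k|$ form a blow-up of type $0$, with amplitude $\rho_k|b_k|\ge m_k$ and the same growth. Applying \eqref{holder} to them in $B_{R+1}$, we get for large $k$
\begin{equation}\label{crude}
|v_k(x)-v_k(y)|\le C|\zeta_k|\,|x-y|^{3/4}\qquad\text{in }B_{R+1}.
\end{equation}
Suppose that $v_k(y_k)-v_k(y_k')\ge2\delta>0$ along a subsequence, with $y_k,y_k'\in B_R$ and $y_k-y_k'\to0$. Choose $L_k\to\infty$ so slowly that $L_k\Phi(y_k-y_k')\le\delta$ and $L_k\le|\zeta_k|^{1/4}$. Then $\max W_k\ge\delta$, and \eqref{crude} gives $d_k\ge C^{-1}|\zeta_k|^{-4/3}$. Hence
\[
|\zeta_k|\,d_k/A_k=|\zeta_k|\,d_k^{1/2}/L_k\ge C^{-1}|\zeta_k|^{1/12}\to\infty .
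\]
So \eqref{large} holds, and Step 1 gives a contradiction.
\end{proof}

\section{H\"older continuity of the gradient}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\alpha:=\min\{\alpha_0/2,\,1/(4p_1)\}$. We claim that there is an integer $k\ge4p_1$ such that
\begin{equation}\label{claim}
\exc(u;\rho)\le k\rho^{1+\alpha}\qquad\text{for all }\rho>0\text{ and all }u\in\cN(k^{-p_1}).
\end{equation}
The least such $k$ then depends only on $n,p_0,p_1$.

Suppose that \eqref{claim} fails for every $k$, and let $u_k$ be a counterexample divided by $k$. The division multiplies $a$ by $k^{q-p}$ and the right-hand side by $k^{1-p}$. So $u_k\in\cN(k^{-p_0})$, $|u_k|\le1/k$, and $\exc(u_k;\rho)>\rho^{1+\alpha}$ for some $\rho$. Let $\rho_k$ be the supremum of these radii. Then $0<\rho_k^{1+\alpha}\le2/k$. Since the excess is nondecreasing in $\rho$,
\begin{equation}\label{worst}
\exc(u_k;\rho_k)=\rho_k^{1+\alpha},\qquad\exc(u_k;\rho)\le\rho^{1+\alpha}\quad\text{for }\rho\ge\rho_k .
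\end{equation}
Let $b_k(\rho)$ attain $\exc(u_k;\rho)$. By \eqref{worst}, $|b_k(2\rho)-b_k(\rho)|\le c\rho^\alpha$ for $\rho\ge\rho_k$. Also $|b_k(\rho)|\le4$ for $\rho\ge1$. Summing over dyadic radii, we see that $b_k:=b_k(\rho_k)$ is bounded and that
\[
v_k(x):=\frac{u_k(\rho_kx)-u_k(0)-\rho_k\,b_k\cdot x}{\rho_k^{1+\alpha}}
\]
is a blow-up with
\[
|v_k(x)|\le C(1+|x|^{1+\alpha})\ \text{ in }\R^n,\qquad\exc(v_k;1)=1 .
\]
If $\zeta_k=\rho_k^{-\alpha}b_k$ is bounded, we replace $b_k$ by $0$. This preserves both properties and gives a blow-up of type $0$. Otherwise a subsequence is of type $e$. By Proposition~\ref{prop:compact}, a further subsequence converges locally uniformly to a local solution $v$ in $\R^n$. By Proposition~\ref{prop:liouville}, $v$ is affine. But $\exc(v;1)=1$. This contradiction proves \eqref{claim}.

Set $\eps:=k^{-p_1}$, $s_0:=1-\eps$ and $\Lambda:=1+\eps$. Let $u$ be as in the theorem, with $N>0$, and let $x_0\in B_1$. By Lemma~\ref{lem:scaling}, $u(x_0+\mu\,\cdot)/N\in\cN(\eps)$ for some $\mu$ depending only on the quantities listed in the statement. Then \eqref{claim} gives
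\[
\exc\big(u(x_0+\cdot);\rho\big)\le k\mu^{-1-\alpha}N\rho^{1+\alpha}\qquad\text{for all }x_0\in B_1,\ \rho>0 .
\]
Campanato's characterization of $C^{1,\alpha}$ finishes the proof.\qed

\subsection{On the assumptions: proof of Theorem~\ref{thm:sharp}}
Both examples are built from
\[
h(x):=|x|^\gamma g(x/|x|),\qquad0<\gamma<1,
\]
where $g\in C^\infty(\Sp)$ changes sign and has $0$ as a regular value. Then $Dh\ne0$ away from the origin, and $h$ is not Lipschitz near the origin. No $C^2$ function touches $h$ or $-h$ from above at the origin. Hence, if a bounded $u$ equals $h$ in a ball centered at $0$ and $\cL u=0$ pointwise in the punctured ball, then $u$ is a viscosity solution in the whole ball. For $(\sigma,r)=(s,p)$ or $(t,q)$ we write
\[
T_{\sigma r}u(x):=\PV\int_{\R^n}\frac{J_r\big(u(x+y)-u(x)\big)}{|y|^{n+\sigma r}}\dd y .
\]

\emph{Proof of} (i). We choose $g$ with
\begin{equation}\label{opposite}
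\int_{\Sp}J_p(g)>0>\int_{\Sp}J_q(g).
\end{equation}
To do so, take a spherical cap of relative measure $\lambda$ with $2^{p-1}\lambda<1-\lambda<2^{q-1}\lambda$. The function equal to $-2$ on the cap and to $1$ elsewhere satisfies \eqref{opposite}. So does a close smooth approximation that is monotone in the latitude and crosses zero transversally.

For $\delta\in(0,1/2)$ let
\[
\gamma:=1-\delta,\qquad sp:=p-1+\delta,\qquad tq:=q-1+\delta .
\]
Then $\sigma r-\gamma(r-1)=r\delta$, so $T_{\sigma r}h$ is well defined and homogeneous of degree $-r\delta$. Let $|x|=1$. The region $|y|\le2$ contributes to $T_{\sigma r}h(x)$ a quantity bounded independently of $\delta$, by Lemma~\ref{lem:ineq}(ii) and $1-\sigma\ge1/(2r)$. For $|y|>2$ we have $|h(x+y)-h(x)-h(y)|\le C$, and hence
\[
\big|J_r\big(h(x+y)-h(x)\big)-J_r(h(y))\big|\le C(1+|y|^{r-2}),
\]
with $C$ independent of $\delta$. This bound is integrable against $|y|^{-n-r+1}$. Therefore
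\[
T_{\sigma r}h(x)=|x|^{-r\delta}\Big(\frac{2^{-r\delta}}{r\delta}\int_{\Sp}J_r(g)+O(1)\Big)\qquad\text{for }x\ne0,
\]
with $O(1)$ uniform in $x$ and $\delta$. By \eqref{opposite} we can fix $\delta$ so small that $T_{sp}h$ is comparable to $|x|^{-p\delta}$ and $-T_{tq}h$ is comparable to $|x|^{-q\delta}$, both being positive.

Let $u:=\eta h$, where $\eta\in C_c^\infty(B_2)$ equals $1$ in $B_1$. The difference $T_{\sigma r}u-T_{\sigma r}h$ is bounded in $B_{1/2}$, so the same comparisons hold for $u$ in a small punctured ball. There we define
\[
a(x):=-\frac{(1-s)\,T_{sp}u(x)}{(1-t)\,T_{tq}u(x)},\qquad a(0):=0 .
\]
Then $0\le a(x)\le C|x|^{(q-p)\delta}$ and $\cL u=0$ away from the origin. A dilation turns the small ball into $B_2$ and multiplies $a$ by a constant.

\emph{Proof of} (ii). Take $g(\omega):=\omega_1^2-1/2$, and $\gamma\in(0,1)$ so small that
\[
\gamma(p-1)<sp,\qquad\gamma(q-p)\le tq-sp-\beta .
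\]
For $x\ne0$ and $R\ge2$ consider the symmetric sets
\[
E_\pm(x):=\big\{y:\ R|x|\le|y|\le2R|x|,\ \pm g(y/|y|)\ge1/4\big\}.
\]
On $E_\pm(x)$ we have $\pm\big(h(x+y)-h(x)\big)\ge|y|^\gamma/4-C|x|^\gamma\ge|x|^\gamma$ once $R$ is large. Fix such an $R$, and let $u:=\eta h$ with $\eta\in C_c^\infty(\R^n;[0,1])$ equal to $1$ in $B_{4R+2}$. Splitting at $|y|=|x|/2$ and using Lemma~\ref{lem:ineq}(ii), we get for $0<|x|<2$
\[
|T_{sp}u(x)|\le C|x|^{\gamma(p-1)-sp}.
\]
On the other hand,
\[
\pm\int_{E_\pm(x)}|y|^\beta\,\frac{J_q\big(u(x+y)-u(x)\big)}{|y|^{n+tq}}\dd y\ge C^{-1}|x|^{\beta+\gamma(q-1)-tq}.
\]
Let $E(x):=E_-(x)$ if $T_{sp}u(x)\ge0$, and $E(x):=E_+(x)$ otherwise. Put $a(0,\cdot):=0$ and $a(x,y):=\lambda(x)|y|^\beta\mathbf 1_{E(x)}(y)$, where $\lambda(x)\ge0$ is determined by $\cL u(x)=0$. Then
\[
\lambda(x)\le C|x|^{tq-sp-\beta-\gamma(q-p)}\le C .
\]
Since $E(x)\subset B_{4R}$, the coefficient has the required bound.\qed

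\appendix
\section{Scaling and elementary estimates}

\subsection{Reduction to the normalized class}

\begin{lemma}\label{lem:scaling}
Let $0<\eps\le1/(4p_1)$, and assume \eqref{H1}--\eqref{H4} with $s_0=1-\eps$ and $\Lambda=1+\eps$. Let $u$ be a bounded viscosity solution to \eqref{eq}, let $N>0$ be as in Theorem~\ref{thm:main}, and let $x_0\in B_1$. If $\mu\in(0,1/2]$ satisfies
\[
\mu^{1/2}+cM(1+N)^{p_1-p_0}\mu^\kappa\le\eps,
\]
then $\hat u(x):=u(x_0+\mu x)/N$ belongs to $\cN(\eps)$.
\end{lemma}

\begin{proof}
Write $\hat x:=x_0+\mu x$ and evaluate all exponents at $\hat x$. By a change of variables, $\hat u$ solves in $B_2$ an equation of the same form, with
\[
\hat K_{\sigma r}(x,y)=\mu^{n+\sigma r}K_{\sigma r}(\hat x,\mu y),\qquad\hat a(x,y)=N^{q-p}\mu^{sp-tq}a(\hat x,\mu y),
\]
and $\hat f(x)=\mu^{sp}N^{1-p}f(\hat x)$. The kernels satisfy \eqref{H2}. Since $sp\ge3/4$, we have $|\hat f|\le\mu^{1/2}$. Let $\hat a_0:=N^{q-p}\mu^{sp-tq}a_0(\hat x)$. Then \eqref{H3} and \eqref{H4} give $|\hat a-\hat a_0|\le MN^{q-p}\mu^\kappa|y|^\beta$. As $sp-\kappa\ge1/2$, they also give
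\begin{align*}
\int_{|y|>1}\frac{|\hat a-\hat a_0|}{|y|^{n+tq}}\dd y&\le MN^{q-p}\mu^{sp}\Big(\int_{\mu<|y|<1}\frac{\dd y}{|y|^{n+sp-\kappa}}+\int_{|y|\ge1}\frac{\dd y}{|y|^{n+tq}}\Big)\\
&\le cMN^{q-p}\mu^\kappa .\qedhere
\end{align*}
\end{proof}

\subsection{Integral inequalities}

\begin{lemma}\label{lem:ineq}
Let $r\in[p_0,p_1]$, $\sigma\in(0,1)$, $\xi\in\R^n$, $A>0$ and $\delta\in(0,1]$.
\begin{enumerate}
\item[(i)] If $|\chi|\le h$ on $\Sp$ for a constant $h>0$, then
\[
\int_{\Sp}|J_r(\xi\cdot\omega+\chi(\omega))-J_r(\xi\cdot\omega)|\dd\omega\le c(|\xi|+h)^{r-2}h .
\]
\item[(ii)] If $|\xi|\ge1/A$ and $|\chi(z)|\le A|z|^2$, then
\[
(1-\sigma)\int_{|z|<\delta}\frac{|J_r(\xi\cdot z+\chi(z))-J_r(\xi\cdot z)|}{|z|^{n+\sigma r}}\dd z\le c(A)\,|\xi|^{r-2}.
\]
\item[(iii)] If $\sigma r\ge r-1/4$ and $0<\alpha\le1/(4p_1)$, then
\[
\int_{|z|\ge\delta}\frac{|J_r(\xi\cdot z+A|z|^{1+\alpha})-J_r(\xi\cdot z)|}{|z|^{n+\sigma r}}\dd z\le c(A,\delta)\,(1+|\xi|)^{r-2}.
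\]
\item[(iv)] Let $r_k\to r$ in $[p_0,p_1]$, $\sigma_k\to1^-$, $|\xi_k|\ge1/A$ and $\xi_k/|\xi_k|\to\nu$. For every symmetric matrix $Q$,
\[
\frac{1-\sigma_k}{|\xi_k|^{r_k-2}}\int_{|z|<\delta}\frac{J_{r_k}(\xi_k\cdot z+\frac12Qz\cdot z)-J_{r_k}(\xi_k\cdot z)}{|z|^{n+\sigma_kr_k}}\dd z\ \to\ c_{n,r}\big(\tr Q+(r-2)Q\nu\cdot\nu\big),
\]
where $c_{n,r}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the standard inequality
\begin{equation}\label{J}
|J_r(\tau+\tau')-J_r(\tau)|\le c(|\tau|+|\tau'|)^{r-2}|\tau'|,
\end{equation}
whose right-hand side increases with $|\tau'|$. The case $r\ge2$ follows at once. For $r<2$, note that $|\xi\cdot\omega|+h\ge|\omega_1|(|\xi|+h)$ after a rotation, and that $|\omega_1|^{p_0-2}$ is integrable on $\Sp$.

(ii) By (i), the angular integral of the numerator at radius $R<\delta$ is at most $c(A)|\xi|^{r-2}R^r$. Moreover $(1-\sigma)\int_0^1R^{r(1-\sigma)-1}\dd R=1/r$.

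(iii) For $R\ge\delta$, the number $|\xi|R+AR^{1+\alpha}$ lies between constant multiples of $(1+|\xi|)R$ and $(1+|\xi|)R^{1+\alpha}$. By (i), the angular integral of the numerator is at most $c(A,\delta)(1+|\xi|)^{r-2}R^{r-3/4}$. It remains to integrate against $R^{-1-\sigma r}$.

(iv) Put $\nu_k:=\xi_k/|\xi_k|$ and
\[
G_k(h):=\frac1h\int_{\Sp}\Big(J_{r_k}\big(\nu_k\cdot\omega+\tfrac h2Q\omega\cdot\omega\big)-J_{r_k}(\nu_k\cdot\omega)\Big)\dd\omega .
\]
In polar coordinates, the quantity in (iv) equals
\[
(1-\sigma_k)\int_0^\delta R^{r_k(1-\sigma_k)-1}\,G_k(R/|\xi_k|)\dd R .
\]
By (i), the $G_k$ are uniformly bounded on $(0,A]$. The weights have total mass tending to $1/r$ and concentrate at $R=0$. Now let $h_k\to0^+$ and rotate $\nu_k$ to $\nu$. By \eqref{J} the integrand of $G_k(h_k)$, including the factor $1/h_k$, is dominated by $C|\nu\cdot\omega|^{p_0-2}$. Hence
\[
G_k(h_k)\to\frac{r-1}2\int_{\Sp}|\nu\cdot\omega|^{r-2}\,Q\omega\cdot\omega\dd\omega .
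\]
The last integral is a positive multiple of $\tr Q+(r-2)Q\nu\cdot\nu$, because
\[
\int_{\Sp}|\omega_1|^r\dd\omega=(r-1)\int_{\Sp}|\omega_1|^{r-2}\omega_2^2\dd\omega .
\]
This identity follows by integrating both homogeneous functions against a Gaussian.
\end{proof}

\end{document}
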